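\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{mainthm}}
\newtheorem*{thmB}{Theorem \ref{shape}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm{b}}}
\def\Perf{\mathbf{D}^{\mathrm{perf}}}
\def\Dsg{\mathbf{D}_{\mathrm{sg}}}
\def\Dgr{\mathbf{D}^{\mathrm{gr}}_{\mathrm{sg}}}
\def\P{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\newcommand{\kk}{\Bbbk}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\underline{\operatorname{Ext}}}
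\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\thick}{\operatorname{thick}}

\title{Singular del Pezzo varieties of degree at least five and their derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a del Pezzo variety of degree at least five and dimension at least two, with arbitrary singularities, has a Kawamata type semiorthogonal decomposition if and only if it is not a cone over a curve, and that it then has a tilting bundle. The bundle is built from two general points on a curve section. We also answer, in the negative, a question of Xie on the quintic del Pezzo threefold with three nodes.
\end{abstract}
\maketitle

\section{Introduction}
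A singular Gorenstein projective variety $X$ never has a full exceptional collection. A substitute was proposed in \cite[Definition 4.1]{KPS}: a \textit{Kawamata type semiorthogonal decomposition} (KSOD) is a semiorthogonal decomposition (SOD) with admissible components
\begin{equation*}
    \D(X)=\langle \cA, \D(\Lambda_1),\dots,\D(\Lambda_k)\rangle,
\end{equation*}
in which $\cA$ consists of perfect complexes and the $\Lambda_i$ are finite dimensional algebras. The best case is that of a tilting bundle, which identifies all of $\D(X)$ with the derived category of one algebra. In this paper we decide which del Pezzo varieties of degree at least $5$ have a KSOD, over an algebraically closed field $\kk$ of characteristic $0$.

Our starting point is the quintic del Pezzo threefold $X_m$ with $m$ nodes, $1\leqslant m\leqslant 3$. For $a\geqslant 0$ let $R_a$ be the path algebra of the quiver
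\begin{equation}\label{ra}
    0\rightleftarrows 1\rightleftarrows \cdots \rightleftarrows a
\end{equation}
modulo all cycles of length two. Xie \cite{Xie} constructed the KSOD
\begin{equation}\label{xiesod}
    \D(X_m)=\langle \D(R_{m-1}),\D(R_1),\O_{X_m},\O_{X_m}(1)\rangle,
\end{equation}
and Pavic--Shinder \cite{PS} found KSODs of these threefolds independently. Both proofs go through explicit birational models of $X_m$.

Our main result removes the restrictions on the dimension and on the singularities, and covers all higher degrees as well. Del Pezzo varieties are understood in the sense of Fujita (Definition \ref{dpdef}). Their singularities need not be isolated, complete intersections, or even normal.

\begin{thmA}
Let $X$ be a del Pezzo variety of dimension $n\geqslant 2$ and degree $d\geqslant 5$. The following are equivalent.
\begin{enumerate}
    \item $X$ is not a cone over a curve.
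    \item There is a finite dimensional algebra $\Lambda$ and an admissible semiorthogonal decomposition
    \[ \D(X)=\langle \D(\Lambda),\O_X,\dots,\O_X(n-2)\rangle. \]
    \item $X$ has a tilting bundle.
    \item $X$ has a Kawamata type semiorthogonal decomposition.
\end{enumerate}
If they hold, there is a tilting bundle $\cE\oplus\O_X\oplus\dots\oplus\O_X(n-2)$ such that (2) holds with $\Lambda=\End(\cE)$, and $\Lambda$ has injective dimension $1$ as a left and as a right module.
\end{thmA}

The bound on the degree is optimal, since singular nodal del Pezzo threefolds of degree at most $4$ have no KSOD \cite[Theorem 1.1]{PS}. Condition (1) is automatic when the singularities are canonical. Thus the theorem applies to all canonical quintic del Pezzo threefolds, to the Schubert divisor in $\Gr(2,5)$, which is singular along a plane, and to cones over these with a vertex of any dimension. For $X_m$ itself it shows that the first two components of \eqref{xiesod} together form the derived category of a single algebra.

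We do not present $\Lambda$ by a quiver with relations, and one may ask which decompositions into the explicit algebras $R_a$ exist. The decomposition \eqref{xiesod} does not treat the three nodes of $X_3$ equally. Xie asks in \cite[\S1]{Xie} whether the complement of $\O_{X_3}$ can instead be decomposed into three copies of $\D(R_1)$. We show that it cannot, and that the algebras in \eqref{xiesod} are the only choice.

\begin{thmB}
If $\D(X_3)=\langle \D(R_{a_1}),\dots,\D(R_{a_k})\rangle$ is an admissible semiorthogonal decomposition, then $k=4$ and $(a_1,\dots,a_4)$ is a permutation of $(2,1,0,0)$.
\end{thmB}

The proof of Theorem \ref{mainthm} uses neither a resolution of $X$ nor the classification of del Pezzo varieties. We work in the graded singularity category of the homogeneous coordinate ring, with the autoequivalence $\sigma=(1)[-1]$. The key observation is that the condition
\begin{equation}\label{key}
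    \Hom(T,\sigma^jT[p])=0\quad\text{for all } j\geqslant 0 \text{ and } p\neq 0
\end{equation}
passes from a hyperplane section to the ambient variety. On a curve section, a line bundle $\O_C(z_1+z_2)$ satisfies \eqref{key} except for its one self-extension. This self-extension disappears on the surface section when the tangent planes at $z_1$ and $z_2$ are disjoint. By a theorem of Severi such points exist unless the surface is a cone.

\subsection{Organization of the paper}
In \S\ref{presec} we recall Orlov's theorem on graded singularity categories and prove that \eqref{key} ascends. In \S\ref{geometry} we choose the linear sections and study bundles on them. Theorem \ref{mainthm} is proved in \S\ref{derivedcat}. Theorem \ref{shape} is proved in \S\ref{threenodes}, by a computation in the Mukai lattice of an anticanonical K3 surface.

\subsection{Related work}
KSODs of du Val del Pezzo surfaces of degree $6$ and $5$ are due to Kuznetsov \cite{Kuz} and Xie \cite{Xie5}, and toric surfaces are treated in \cite{KKS}. Kawamata treated the nodal sextic threefold \cite{Kaw1} and $\P(1,1,1,3)$, which has degree $9$ \cite{Kaw2}. Apart from \cite{Xie,PS}, the closest result is that of Kalck--Pavic \cite{KP}. They construct KSODs of anticanonical cones over a class of smooth Fano varieties, and in particular obtain the decomposition in Theorem \ref{mainthm} (2) when $X$ is the three-dimensional cone over a smooth del Pezzo surface of degree at least $5$. In all these works the singularities are isolated. For the weaker notion of absorption see \cite{KS}, and for obstructions see \cite{KPS,KKP}.

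For smooth $X$ our algebra $\Lambda$ is hereditary. Hereditary descriptions were found for certain Veronese and Segre varieties in \cite{KMV,Han}. G\'elinas \cite{Gel} studies the modules with eventually linear resolution inside the graded singularity category, including for elliptic normal curves and smooth del Pezzo surfaces. We remove an $\Ext^1$ by a universal extension, as in \cite{Bon,HP}. The necessity of condition (1) is proved by a variant of the $K$-theoretic method of \cite{KPS}.

\subsection{Notations}
Varieties are integral, functors are $\kk$-linear, and modules are finitely generated. We write $\D(X)\supset\Perf(X)$ for the bounded derived category of coherent sheaves and the perfect complexes, and $G_0(X)$, $K_0(X)$ for their Grothendieck groups. For an algebra $\Lambda$, the category $\D(\Lambda)$ is formed from right modules. The quotient by perfect complexes is $\Dsg$. The smallest triangulated subcategory containing $T$ and closed under summands is $\thick(T)$.

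For an embedded projective variety $X$ we denote by
\begin{itemize}
    \item $A_X$ its homogeneous coordinate ring;
    \item $\Gamma_*(F)=\bigoplus_{t\in\ZZ}H^0(X,F(t))$ the graded module of a sheaf $F$;
    \item $\TT_xX$ the embedded Zariski tangent space at $x$.
\end{itemize}
We abbreviate maximal Cohen--Macaulay to MCM.

\section{Preliminaries}\label{presec}
\subsection{Del Pezzo varieties}
\begin{defn}\label{dpdef}
A \textit{del Pezzo variety} of dimension $n\geqslant1$ and degree $d\geqslant 3$ is a nondegenerate projective variety $X$ of this dimension and degree such that $A_X$ is Gorenstein and $\omega_X\cong\O_X(1-n)$. It is a \textit{cone over a curve} if it is the join of a linear space $\P^{n-2}$ and a curve in a complementary linear space.
\end{defn}
These are Fujita's del Pezzo varieties $(X,H)$ of degree at least $3$, embedded by $|H|$; see \cite[\S6]{Fuj}. They include the Fano varieties with canonical singularities such that $-K_X\sim(n-1)H$ for a Cartier divisor $H$ with $H^n\geqslant 3$. An Artinian reduction of $A_X$ has socle degree $2$, hence Hilbert function $(1,d-2,1)$. So $X\subset\P^{n+d-2}$.

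We have $H^i(X,\O_X(t))=0$ for $0<i<n$ and all $t$. By Serre duality, any $n-1$ consecutive twists of $\O_X$ form a strong exceptional collection, and there are admissible SODs
\begin{equation}\label{cx}
    \D(X)=\langle\O_X(2-n),\dots,\O_X,\cC_X\rangle=\langle\cC_X,\O_X(1),\dots,\O_X(n-1)\rangle
\end{equation}
with the same subcategory $\cC_X$. For $n=1$ this means $\cC_X=\D(X)$.

\subsection{Graded singularity categories}
Let $X$ be a del Pezzo variety and $A=A_X$. Let $\Dgr(A)$ be the quotient of the bounded derived category of graded $A$-modules by the perfect complexes. We put
\[ \sExt^p_A(M,N)=\Hom_{\Dgr(A)}(M,N[p]),\qquad \sigma M=M(1)[-1]. \]
If $M$ is a module with minimal first syzygy $\Omega M$, then $\sigma M\cong(\Omega M)(1)$. If $M$ is MCM and $N$ is any module, then $\sExt^1_A(M,N)$ is the usual group of extensions of graded modules \cite{Buc}.

Let $\Dgr(A)_0$ be the subcategory of objects whose sheafification is perfect on $X$. It is thick and preserved by $\sigma^{\pm1}$. Consider the functor
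\[ \Psi_X\colon\D(X)\to\Dgr(A),\qquad F\mapsto\bigoplus_{t\geqslant0}\mathrm{R}\Gamma(X,F(t)). \]
The complex on the right sheafifies to $F$. So $F$ is perfect if and only if $\Psi_X(F)\in\Dgr(A)_0$.

\begin{thm}[{\cite[Theorem 2.5 and its proof]{Orl2}}]\label{orlov}
The functor $\Psi_X$ annihilates $\O_X(2-n),\dots,\O_X$ and restricts to an equivalence $\cC_X\cong\Dgr(A)$. In particular, $\Psi_X$ is an equivalence if $n=1$.
\end{thm}
Orlov's theorem requires $A$ to be Gorenstein, here with Gorenstein parameter $n-1$, and makes no other assumption on the singularities.

A graded module $M$ is \textit{linear} if $\Tor^A_i(M,\kk)$ is concentrated in degree $i$ for every $i$. Linear modules are generated in degree $0$. They are closed under extensions and under $M\mapsto(\Omega M)(1)$. We call a module $T$ \textit{$\sigma$-rigid} if it satisfies \eqref{key}, that is, if $\sExt^p_A(T,\sigma^jT)=0$ for all $j\geqslant0$ and $p\neq0$.

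\begin{lemma}\label{ascent}
Let $0\neq x\in A_1$, let $\bar A=A/(x)$, and let $M$ be a graded $\bar A$-module. Restriction of scalars gives an exact functor $\Dgr(\bar A)\to\Dgr(A)$ commuting with $\sigma$, and the following hold.

(i) For $N\in\Dgr(\bar A)$ and $p\in\ZZ$ there is an exact sequence
\[ \sExt^p_{\bar A}(M,N)\to\sExt^p_A(M,N)\to\sExt^p_{\bar A}(M,\sigma N). \]

(ii) If $M$ is $\sigma$-rigid over $\bar A$, then it is $\sigma$-rigid over $A$.

(iii) If $M$ is linear over $\bar A$, then it is linear over $A$.
\end{lemma}
\begin{proof}
The $A$-module $\bar A$ has the resolution $A(-1)\xrightarrow{x}A$. Hence restriction of scalars preserves perfect complexes, as does its left adjoint $-\otimes^{\mathbb L}_A\bar A$. The two functors descend to an adjoint pair on the quotient categories. Since $x$ annihilates $M$, the complex $M\otimes^{\mathbb L}_A\bar A$ has cohomology $M$ in degree $0$ and $M(-1)$ in degree $-1$. Its truncation triangle is
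\[ \sigma^{-1}M\to M\otimes^{\mathbb L}_A\bar A\to M. \]
Applying $\sExt^p_{\bar A}(-,N)$ gives (i), and taking $N=\sigma^jM$ gives (ii). For (iii) use the spectral sequence
\[ \Tor^{\bar A}_p(M,\Tor^A_q(\bar A,\kk))\Rightarrow\Tor^A_{p+q}(M,\kk), \]
where $\Tor^A_q(\bar A,\kk)$ is $\kk(-q)$ for $q=0,1$ and is zero otherwise.
\end{proof}

\subsection{Tilting bundles and perfect complexes}
A vector bundle $\cV$ on a projective variety $X$ is \textit{tilting} if $\Ext^p(\cV,\cV)=0$ for $p>0$ and $\thick(\cV)=\Perf(X)$. In this case $\RHom(\cV,-)\colon\D(X)\to\D(\End\cV)$ is an equivalence \cite[Theorem 7.6]{HV}. The next lemma is standard; compare \cite{Orl1,KPS}.

\begin{lemma}\label{perfsod}
Let $X$ be projective and let $\D(X)=\langle\cA_1,\dots,\cA_k\rangle$ be an admissible SOD. Then the categories $\cA_i\cap\Perf(X)$ form a SOD of $\Perf(X)$. If $\cA_i\cong\D(\Lambda_i)$ for a finite dimensional algebra $\Lambda_i$, then $\cA_i\cap\Perf(X)$ corresponds to $\thick(\Lambda_i)$. In particular, if $X$ has a KSOD, then $K_0(X)\to G_0(X)$ has finitely generated kernel and cokernel.
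\end{lemma}
\begin{proof}
An object $F$ of a triangulated category is \textit{homologically finite} if for each $F'$ only finitely many $\Hom(F,F'[p])$ are nonzero. In $\D(X)$ these objects are the perfect complexes \cite[Proposition 1.11]{Orl1}. The same holds in $\D(\Lambda_i)$, by minimal projective resolutions. An exact functor with a right adjoint preserves homological finiteness. This applies to the inclusion of $\cA_i$ and to its left adjoint. So $\cA_i\cap\Perf(X)$ consists of the homologically finite objects of $\cA_i$. Splitting off the components of a perfect complex one at a time from the left, we also see that they are perfect.

For a KSOD, the map $K_0(X)\to G_0(X)$ is therefore the direct sum of the identity of $K_0(\cA)$ and maps between finitely generated groups.
\end{proof}

\section{Geometry of Del Pezzo Varieties and Their Linear Sections}\label{geometry}
In this section $X$ is a del Pezzo variety of dimension $n\geqslant2$ and degree $d\geqslant5$ which is not a cone over a curve. We cut $X$ down to a surface $S$ and a curve $C$, and construct a rigid bundle of rank $2$ on $S$.

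\begin{lemma}\label{ladder}
There is a chain $C=Y_1\subset S=Y_2\subset\dots\subset Y_n=X$ of del Pezzo varieties of degree $d$, each a hyperplane section of the next, and there are smooth points $z_1,z_2$ of $C$ such that the planes $\TT_{z_1}S$ and $\TT_{z_2}S$ are disjoint.
\end{lemma}
\begin{proof}
A general hyperplane section of a del Pezzo variety of dimension at least $2$ is integral by Bertini's theorem. Its coordinate ring is the quotient by the linear form, so it is again del Pezzo.

An Artinian reduction of $A_X$ is determined by a nondegenerate quadratic form in $d-2$ variables. It is thus isomorphic to $\kk[y_1,\dots,y_{d-2}]/(y_iy_j,\ y_i^2-y_j^2)_{i\neq j}$. Hence the ideal of $X$ is generated by quadrics. Put
\[ V(X)=\{v\in X\mid\TT_vX=\P^{n+d-2}\}. \]
This is the common singular locus of the quadrics containing $X$, so it is a linear space and is exactly the set of vertices of $X$. Our assumption says that $\dim V(X)\leqslant n-3$, where $\dim\emptyset=-1$.

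Let $H$ be a hyperplane. If $v\in V(X\cap H)\setminus V(X)$, then $H=\TT_vX$. Such hyperplanes form a family of dimension at most $n<n+d-2$. So $V(X\cap H)=V(X)\cap H$ for general $H$. After $n-2$ general cuts we reach a del Pezzo surface $S\subset\P^d$ which is not a cone.

Severi's theorem states that a nondegenerate irreducible surface in $\P^N$, $N\geqslant5$, smooth or not, whose secant variety has dimension less than $5$ is a cone or the Veronese surface of degree $4$; see \cite{Sev} and \cite[Chapter 3]{Rus}. So the secant variety of $S$ has dimension $5$. By Terracini's lemma the tangent planes at a general pair of points span a $\P^5$, and are therefore disjoint.

Finally, the variety of triples $(H,z_1,z_2)$ with $z_1\neq z_2\in S\cap H$ is irreducible. It dominates both $S\times S$ and the space of hyperplanes. A general triple, with $C=S\cap H$, has the required properties.
\end{proof}

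We fix these data. The curve $C$ is integral of arithmetic genus $1$, and may be singular. For a globally generated vector bundle $G$ on $C$ put
\[ G^+=\ker\bigl(H^0(G)\otimes\O_C\to G\bigr)\otimes\O_C(1). \]

\begin{lemma}\label{curve}
The rules $G_0=\O_C(z_1+z_2)$ and $G_{j+1}=G_j^+$ define vector bundles with the following properties.

(i) $G_1$ is a line bundle of degree $d-2$. For $j\geqslant1$, the bundle $G_j$ is an iterated extension of line bundles of degree $d-2$ or $d-1$.

(ii) The $A_C$-module $M=\Gamma_*(G_0)$ is linear, and $\Psi_C(G_j)\cong\sigma^jM$ for $j\geqslant 0$.
\end{lemma}
\begin{proof}
(i) Since $\omega_C\cong\O_C$, line bundles of positive degree have no $H^1$, and those of degree at least $2$ are globally generated. Consider the class of iterated extensions of line bundles with degrees between $2$ and $d-1$. Its members are globally generated and have no $H^1$. So $G\mapsto G^+$ is exact on this class.

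If $L$ is a line bundle of degree $2$, then $L^+\cong L^{-1}(1)$ has degree $d-2$. If $\deg L\geqslant3$ and $z$ is a smooth point, the snake lemma gives the familiar sequence (cf.\ \cite{Laz})
\[ 0\to L(-z)^+\to L^+\to\O_C(1)\otimes\O_C(-z)\to0. \]
By induction on the degree, $L^+$ is an iterated extension of line bundles of degree $d-2$ or $d-1$. Exactness now gives (i).

(ii) By (i) we have $H^0(G_j(t))=0$ for $t<0$ and $H^1(G_j(t))=0$ for $t\geqslant0$, for all $j\geqslant0$. Hence $\Psi_C(G_j)=\Gamma_*(G_j)$, and the sequences
\[ 0\to\Gamma_*(G_{j+1})(-1)\to H^0(G_j)\otimes A_C\to\Gamma_*(G_j)\to0 \]
are exact. Indeed, surjectivity is clear in degree $0$, and in degree $t\geqslant1$ it follows from $H^1(G_{j+1}(t-1))=0$. These sequences splice to a linear resolution of $M$.
\end{proof}

\begin{prop}\label{rigid}
The sheaf $F=\ker(H^0(G_0)\otimes\O_S\to G_0)$ is a vector bundle of rank $2$ on $S$. The module $\Gamma_*(F)$ is the first syzygy of $M$ over $A_S$ and is MCM. Moreover, $\Ext^1_S(F,F)=0$.
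\end{prop}
\begin{proof}
As $G_0$ is a line bundle on the Cartier divisor $C$, the sheaf $F$ is locally free with $\det F\cong\O_S(-1)$. Thus $F^\vee\cong F(1)$. The map $H^0(G_0)\otimes A_S\to M$ is surjective with kernel $\Gamma_*(F)$. Since $H^1(\O_S(t))=0$, we get $H^1(F(t))=0$ for all $t$. So $\Gamma_*(F)$ is MCM.

Let $Z=\{z_1,z_2\}$. Choose a basis $s_0,s_1$ of $H^0(G_0)$ such that $s_0$ has zero scheme $Z$. Then $s_1$ vanishes at neither point of $Z$. The local sections of $F$ are the pairs $(g_0,g_1)$ with $g_0s_0+g_1s_1=0$ on $C$, and projection to $g_1$ gives
\begin{equation}\label{serre}
    0\to\O_S(-1)\to F\to I_Z\to0.
\end{equation}
Tensoring with $F^\vee\cong F(1)$ we obtain
\[ 0\to F\to F^\vee\otimes F\to F(1)\otimes I_Z\to0. \]
As $H^1(F)=H^1(F(1))=0$, it suffices to show that $H^0(F(1))\to F(1)|_Z$ is surjective.

The surface is smooth along $Z$, so \eqref{serre} gives $F(1)|_Z\cong(I_Z/I_Z^2)(1)$. Also $H^0(F(1))\to H^0(I_Z(1))$ is surjective because $H^1(\O_S)=0$. It remains to see that
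\[ H^0(I_Z(1))\to(I_Z/I_Z^2)(1) \]
is surjective. This holds because the restrictions of a linear form to the disjoint planes $\TT_{z_1}S$ and $\TT_{z_2}S$ can be prescribed independently.
\end{proof}

\section{Derived Categories of Del Pezzo Varieties}\label{derivedcat}
The proof of the main theorem has three parts. We first construct a $\sigma$-rigid generator of $\Dgr(A_X)_0$. We then turn it into a tilting bundle. Finally we exclude cones over curves. In the first two propositions we keep the assumptions and notation of \S\ref{geometry}.

\begin{prop}\label{generator}
There is a linear $\sigma$-rigid $A_X$-module $T$ with $\thick(T)=\Dgr(A_X)_0$.
\end{prop}
\begin{proof}
\textit{Step 1: the curve.} By Theorem \ref{orlov} and Lemma \ref{curve} (ii),
\[ \sExt^p_{A_C}(\sigma^iM,\sigma^jM)\cong H^p(C,G_i^\vee\otimes G_j),\qquad i,j\geqslant0. \]
So for every $j\in\ZZ$ the space $\sExt^p_{A_C}(M,\sigma^jM)$ is finite dimensional, and it vanishes for $p\notin\{0,1\}$. It also vanishes for $p=1$ and $j\geqslant1$, because $G_0^\vee\otimes G_j$ is an iterated extension of line bundles of degree at least $d-4>0$.

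\textit{Step 2: the surface.} By Lemma \ref{ascent} (i), the last two sentences remain true for the spaces $\sExt^p_{A_S}(M,\sigma^jM)$. Let $N=\Gamma_*(F(1))$. By Proposition \ref{rigid} and Lemma \ref{ascent} (iii), this is a linear MCM $A_S$-module representing $\sigma M$. A graded self-extension of $N$ consists of MCM modules, so it is recovered from its sheafification by $\Gamma_*$. It therefore splits by Proposition \ref{rigid}. Thus $\sExt^1_{A_S}(M,M)\cong\sExt^1_{A_S}(N,N)=0$. We have shown that
\begin{equation}\label{onS}
    M\text{ is $\sigma$-rigid over }A_S,\qquad \sExt^p_{A_S}(N,M)=0\text{ for }p\notin\{0,1\}.
\end{equation}

A basis of the finite dimensional space $\sExt^1_{A_S}(N,M)$ defines an extension of graded modules
\[ 0\to M^{\oplus r}\to N'\to N\to0. \]
Put $T=M\oplus N'$. This module is linear, and we claim that it is $\sigma$-rigid over $A_S$.

Let $p\neq0$. Since $T$ is an iterated extension of copies of $M$ and $\sigma M$, \eqref{onS} gives
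\[ \sExt^p_{A_S}(T,\sigma^jM)=0\qquad\text{for }j\geqslant1. \]
The same holds for $j=0$. To see this, use the exact sequence
\[ \sExt^{p-1}_{A_S}(M^{\oplus r},M)\to\sExt^p_{A_S}(N,M)\to\sExt^p_{A_S}(N',M)\to\sExt^p_{A_S}(M^{\oplus r},M)=0. \]
Its first map is surjective, for $p=1$ by construction and for other $p\neq0$ by \eqref{onS}. As $\sigma^jT$ is an iterated extension of copies of $\sigma^jM$ and $\sigma^{j+1}M$, the claim follows.

\textit{Step 3: ascent and generation.} Applying Lemma \ref{ascent} along the chain of Lemma \ref{ladder}, we find that $T$ is linear and $\sigma$-rigid over $A_X$. Let $\iota\colon C\to X$ be the inclusion. In $\Dgr(A_X)$ we have
\[ \thick(T)=\thick(M\oplus\sigma M)=\thick\bigl(\Psi_X(\iota_*G_0\oplus\iota_*G_1)\bigr). \]
This is contained in $\Dgr(A_X)_0$ because $\iota$ is a regular embedding. Let $\cG\subset\D(X)$ be the preimage of $\thick(T)$ under $\Psi_X$. It is a thick subcategory containing $\iota_*G_0$, $\iota_*G_1$ and $\O_X(2-n),\dots,\O_X$. Since $\Psi_X$ is essentially surjective, it is enough to prove $\Perf(X)\subset\cG$.

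The line bundle $L=G_1\otimes G_0^{-1}$ has degree $d-4>0$, so it is ample and has a section with finite zero scheme $D$. For every $t$ the cokernel of $G_0\otimes L^t\to G_0\otimes L^{t+1}$ is isomorphic to $\O_D$. Hence $\thick(G_0\oplus G_1)$ contains all $G_0\otimes L^t$, and so equals $\Perf(C)$. In particular $\cG$ contains every $\iota_*\O_C(t)$. In the Koszul resolution
\[ 0\to\O_X(t-n+1)\to\dots\to\O_X(t)\to\iota_*\O_C(t)\to0 \]
the two outer bundles have rank one. As $\cG$ contains $n-1$ consecutive twists of $\O_X$, induction in both directions shows that it contains them all. They generate $\Perf(X)$.
\end{proof}

\begin{prop}\label{tilting}
There is a vector bundle $\cW\in\cC_X$ such that, with $\Lambda=\End(\cW)$,

(i) $\cV=\cW\oplus\O_X(1)\oplus\dots\oplus\O_X(n-1)$ is a tilting bundle;

(ii) $\cC_X\cong\D(\Lambda)$, and $\cW$ corresponds to $\Lambda$;

(iii) $\Lambda$ has injective dimension $1$ as a left and as a right module.
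\end{prop}
\begin{proof}
Write $A=A_X$. Let $W$ be obtained from $(\Omega^{n+1}T)(n+1)$, with syzygies taken over $A$, by removing the free summands. This module is MCM and generated in degree $0$. It represents $\sigma^{n+1}T$, so it is $\sigma$-rigid and $\thick(W)=\Dgr(A)_0$. Its sheafification $\cW$ is perfect and has MCM stalks. By the Auslander--Buchsbaum formula $\cW$ is locally free.

We have $W=\Gamma_*(\cW)$ and
\begin{equation}\label{vanish}
    H^i(\cW(t))=0\quad\text{if}\quad i=0,\ t<0,\quad\text{or}\quad 0<i<n,\quad\text{or}\quad i=n,\ t\geqslant1-n.
\end{equation}
Only the last case needs proof. The dual of $H^n(\cW(t))$ is the space of graded maps $W\to A(1-n-t)$. For $t>1-n$ the target vanishes in degree $0$. For $t=1-n$ a nonzero map would be surjective and would split off a free summand.

It follows from \eqref{vanish} that $\cW\in\cC_X$ and that $\Psi_X(\cW(t))=W(t)$ for $1-n\leqslant t\leqslant0$. Theorem \ref{orlov} now gives
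\[ \Ext^p(\cW,\cW)=0\ \text{ for }p\neq0,\qquad\thick(\cW)=\cC_X\cap\Perf(X). \]

(i) By \eqref{cx}, $\thick(\cV)=\Perf(X)$. For $1\leqslant e\leqslant n-1$ we have $\RHom(\O_X(e),\cW)=0$. For $p>0$ the group $\Ext^p(\cW,\O_X(e))$ is dual to $H^{n-p}(\cW(1-n-e))$, which vanishes by \eqref{vanish}. So $\cV$ is tilting.

(ii) Let $B=\End(\cV)$ and let $\epsilon\in B$ be the projection onto $\cW$. Under $\D(X)\cong\D(B)$, the category $\cC_X$ corresponds to the complexes $K$ with $K(1-\epsilon)$ acyclic. We have $\epsilon B(1-\epsilon)=0$. So $\Lambda=\epsilon B$ is both a quotient algebra of $B$ and a projective right $B$-module, and $\D(\Lambda)\to\D(B)$ is fully faithful. Its image lies in $\cC_X$. Conversely, for $K$ as above, $K\epsilon$ is a quasi-isomorphic subcomplex consisting of $\Lambda$-modules.

(iii) Let $I$ be the component of $\cW(1-n)[n]$ in $\cC_X$ for the first decomposition in \eqref{cx}. For $E\in\cC_X$, Serre duality gives
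\[ \Hom(E,I)\cong\Hom(E,\cW\otimes\omega_X[n])\cong\Hom(\cW,E)^\vee. \]
So $I$ corresponds to the injective module $\Lambda^\vee=\Hom_\kk(\Lambda,\kk)$. As $I$ is perfect, $\Lambda^\vee$ has finite projective dimension. Moreover $\Psi_X(I)\cong W(1-n)[n]=\sigma^{1-n}W[1]$, whence
\[ \Ext^p_\Lambda(\Lambda^\vee,\Lambda)\cong\sExt^{p-1}_A(W,\sigma^{n-1}W)=0\qquad\text{for }p\neq1. \]
Thus $\Lambda^\vee$ has projective dimension $1$, which is the assertion for the left module $\Lambda$. Now $\Lambda^\vee$ has no self-extensions and has as many indecomposable summands as $\Lambda$, so it is a tilting module \cite{Bon}. Hence there is an exact sequence $0\to\Lambda\to I^0\to I^1\to0$ of right modules with $I^0,I^1$ injective. Since $\Ext^1_\Lambda(\Lambda^\vee,\Lambda)\neq0$, the right injective dimension is also $1$.
\end{proof}

\begin{prop}\label{cones}
A del Pezzo variety $X$ of dimension $n\geqslant2$ which is a cone over a curve has no KSOD.
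\end{prop}
\begin{proof}
Let $X$ be the join of $\Pi\cong\P^{n-2}$ and $C$. Then $\iota\colon C\to X$ is a complete intersection of hyperplanes disjoint from $\Pi$, and $C$ is integral of arithmetic genus $1$. The linear spaces spanned by $\Pi$ and a point of $C$ form a projective bundle $\pi\colon\widehat X\to C$. The natural map $\beta\colon\widehat X\to X$ is an isomorphism over $U=X\setminus\Pi$, and $\beta^{-1}(\Pi)=C\times\Pi$. We show that the last assertion of Lemma \ref{perfsod} fails.

Suppose that $C$ is smooth. Then $U$ is a vector bundle over $C$. Restriction and determinant give a surjection $G_0(X)\to\Pic(U)\cong\Pic(C)$. For $L\in\Pic(X)$ write $\beta^*L\cong\pi^*L'\otimes\beta^*\O_X(t)$. Restricting to a curve $C\times\{v\}$ contracted by $\beta$ shows that $L'$ is trivial. So the cokernel of $K_0(X)\to G_0(X)$ surjects onto $\Pic(C)/\ZZ\,\O_C(1)$, which is not finitely generated.

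Suppose that $C$ is singular. Let $J\subset K_0(C)$ be generated by the classes $[\O_z]-[\O_{z'}]$ of smooth points. The determinant maps $J$ onto $\Pic^0(C)$, which is $\kk$ or $\kk^\times$. So $J$ is not finitely generated. It maps to zero in $G_0(C)$, because the normalization of $C$ is $\P^1$. Hence $\iota_*J$ lies in the kernel of $K_0(X)\to G_0(X)$. Finally $\iota_*\colon K_0(C)\to K_0(X)$ is injective. Indeed $\beta^{-1}(C)$ is a section of $\pi$, so $\pi_*\beta^*$ is a left inverse.
\end{proof}

\begin{thm}\label{mainthm}
Let $X$ be a del Pezzo variety of dimension $n\geqslant 2$ and degree $d\geqslant 5$. The following are equivalent.
\begin{enumerate}
    \item $X$ is not a cone over a curve.
    \item There is a finite dimensional algebra $\Lambda$ and an admissible semiorthogonal decomposition
    \[ \D(X)=\langle \D(\Lambda),\O_X,\dots,\O_X(n-2)\rangle. \]
    \item $X$ has a tilting bundle.
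    \item $X$ has a Kawamata type semiorthogonal decomposition.
\end{enumerate}
If they hold, there is a tilting bundle $\cE\oplus\O_X\oplus\dots\oplus\O_X(n-2)$ such that (2) holds with $\Lambda=\End(\cE)$, and $\Lambda$ has injective dimension $1$ as a left and as a right module.
\end{thm}
\begin{proof}
Assume (1) and put $\cE=\cW(-1)$. Twisting Proposition \ref{tilting} and the second decomposition in \eqref{cx} by $\O_X(-1)$ gives (2), (3) and the final assertion. Each of (2) and (3) implies (4), and (4) implies (1) by Proposition \ref{cones}.
\end{proof}

\begin{cor}
The conditions of Theorem \ref{mainthm} hold if $X$ has canonical singularities. Whenever they hold, $\Dgr(A_X)\cong\D(\Lambda)$ and $\Dsg(X)\cong\Dsg(\Lambda)$. If $X$ is smooth, then $\Lambda$ is hereditary.
\end{cor}
\begin{proof}
Near its vertex, a cone over $C$ is the product of an affine space and the affine cone over $C$. The latter is not normal if $C$ is singular, and has a simple elliptic singularity if $C$ is smooth. Neither product has rational singularities, so neither is canonical. The first equivalence is Theorem \ref{orlov}. The second follows from (2) by taking the quotient by perfect complexes \cite[Proposition 1.10]{Orl1}. If $X$ is smooth, it shows that the global dimension of $\Lambda$ is finite, hence equal to its injective dimension.
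\end{proof}

\section{Decompositions of the Quintic Threefold with Three Nodes}\label{threenodes}
In this section $X=X_3$, and we fix an admissible SOD
\begin{equation}\label{given}
    \D(X)=\langle\D(R_{a_1}),\dots,\D(R_{a_k})\rangle.
\end{equation}
We first match the edges of the quivers \eqref{ra} with the nodes of $X$. We then restrict to a K3 surface and find numerical constraints on each component.

The blow-up of $\P^3$ at three general points is a small resolution of $X$; see \cite[\S7]{Pro} or \cite[\S2.3]{PS}. Let $h$ be the class of a plane and $e_1,e_2,e_3$ the exceptional divisors. The hyperplane class of $X$ is $H=2h-e_1-e_2-e_3$. For $\{i,j,l\}=\{1,2,3\}$, the strict transform $\ell_i$ of the line through the $j$-th and $l$-th points is contracted to a node $x_i$. Put $f_i=h-e_j-e_l$. Then $f_i\cdot\ell_i=-1$ and $f_i\cdot\ell_j=0$. So $\Cl(X)$ has the basis $H,f_1,f_2,f_3$, and $\Pic(X)=\ZZ H$. Up to sign, the coefficient of $f_i$ is the image in the local class group $\ZZ$ at $x_i$.

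Let $\Sigma\in|2H|$ be a smooth K3 surface avoiding the nodes. On $\Sigma$ we have
\begin{equation}\label{numbers}
    H^2=10,\qquad H\cdot f_i=4,\qquad f_i^2=0,\qquad f_i\cdot f_j=2\quad(i\neq j).
\end{equation}

Now consider one component $\D(R_a)$ of \eqref{given}. Its indecomposable projective modules $P_0,\dots,P_a$ are perfect on $X$ by Lemma \ref{perfsod}. The module $P_l$ has a basis consisting of one path from $l$ to each vertex, so it is exceptional. For $1\leqslant j\leqslant a$ let $K_j\subset P_j$ be spanned by the paths ending at vertices $<j$. Let $K_j'\subset P_{j-1}$ be spanned by the paths ending at vertices $\geqslant j$. There are exact sequences
\begin{equation}\label{periodic}
    0\to K_j'\to P_{j-1}\to K_j\to0,\qquad 0\to K_j\to P_j\to K_j'\to0.
\end{equation}
They splice to a $2$-periodic projective resolution of $K_j$, from which one reads off
\begin{equation}\label{homs}
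\begin{aligned}
    &\RHom(P_l,K_j)=\kk, && \RHom(K_j,P_l)=0 && (l<j),\\
    &\RHom(P_l,K_j)=0, && \RHom(K_j,P_l)=\kk && (l\geqslant j),\\
    &\RHom(K_i,K_j)=\kk, && \RHom(K_j,K_i)=0 && (i<j),
\end{aligned}
\end{equation}
and $\RHom(K_j,K_j)=\bigoplus_{t\geqslant0}\kk[-2t]$.

\begin{lemma}\label{nodes}
Each $K_j$ fails to be perfect at exactly one node $x_i$, and $c_1(K_j)\in\ZZ H\pm f_i$. This gives a bijection between the objects $K_j$ of all the components and the nodes. Consequently $\sum a_i=3$ and $k=4$.
\end{lemma}
\begin{proof}
By Kn\"orrer periodicity \cite{Kno}, the singularity category of a complete threefold node is the category of finite dimensional $\ZZ/2$-graded vector spaces. Its two indecomposable objects are modules of rank one, with classes $\pm1$ in the local class group. Suppose that they occur in $K_j$ at $x_i$ with multiplicities $\mu_i,\nu_i$.

For $E,E'\in\D(X)$ and $p\gg0$, the $p$-th local Ext sheaf is supported at the nodes. So $\Ext^p(E,E')$ is the sum over the nodes of the corresponding groups in the local singularity categories. Taking $E=E'=K_j$ and $p$ even gives $\sum_i(\mu_i^2+\nu_i^2)=1$. The local class of $c_1(K_j)$ at $x_i$ is $\mu_i-\nu_i$, which proves the first claim.

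Two of these objects attached to the same node would have nonzero $\RHom$ in both directions. This is excluded by \eqref{homs} and semiorthogonality. The simple $R_a$-modules for $a\geqslant1$ are $K_1$, $K_{j+1}/K_j$ and $P_a/K_a$. So the objects $P_l$ and $K_j$ of all the components generate $\D(X)$, and every node occurs. Thus $\sum a_i=3$. Finally, $\sum(a_i+1)$ is the rank of $G_0(X)$, which is $7$ by \eqref{xiesod}.
\end{proof}

For $E\in\D(X)$ let $v(E)=(r,D,s)\in\ZZ\oplus\Pic(\Sigma)\oplus\ZZ$ be the Mukai vector of the derived restriction $E|_\Sigma$. The Mukai pairing is $(r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's$, and $\chi(E|_\Sigma,E'|_\Sigma)=-v(E)\cdot v(E')$. Since $\omega_X\cong\O_X(-\Sigma)$, there is a triangle
\begin{equation}\label{restr}
    \RHom(E,E'\otimes\omega_X)\to\RHom(E,E')\to\RHom_\Sigma(E|_\Sigma,E'|_\Sigma).
\end{equation}
If $E$ or $E'$ is perfect, Serre duality gives
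\begin{equation}\label{sym}
    -v(E)\cdot v(E')=\chi(E,E')+\chi(E',E).
\end{equation}
By \eqref{periodic}, the objects $P_l$ of one component share a Mukai vector $v=(r,cH,s)$. As they are exceptional, $v^2=-2$, that is,
\begin{equation}\label{rs}
    rs=5c^2+1.
\end{equation}
In particular $(r,s)\equiv\pm(1,1)$ or $\pm(2,3)$ modulo $5$.

\begin{prop}\label{mod5}
Every component $\D(R_a)$ has $a\leqslant2$. If $a\geqslant1$, then $(r,s)\equiv\pm(2,3)\pmod 5$.
\end{prop}
\begin{proof}
Put $w_j=v(K_j)$. We claim that
\begin{equation}\label{pairings}
    w_j\cdot v=-1,\qquad w_j^2=-2,\qquad w_i\cdot w_j=-1\quad(i<j).
\end{equation}
The first equality follows from \eqref{homs} and \eqref{sym}. For $i\leqslant j$ let $U=\RHom(K_i,K_j\otimes\omega_X[3])$, which is bounded below. By Serre duality $\RHom(P_l,K_j\otimes\omega_X[3])\cong\RHom(K_j,P_l)^\vee$, and this vanishes for $l=i-1$. So the sequences \eqref{periodic} for the index $i$ give a triangle
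\[ U[1]\to\RHom(K_j,P_i)^\vee\to U. \]
If $i<j$, then $U\cong U[2]$. Hence $U=0$, and \eqref{restr} gives $w_i\cdot w_j=-1$. If $i=j$, the middle term is $\kk$, and the long exact sequence gives $U=\bigoplus_{t\geqslant0}\kk[-1-2t]$. In \eqref{restr} with $E=E'=K_j$, the first term then has cohomology $\kk$ in degrees $4,6,8,\dots$ and the second in degrees $0,2,4,\dots$. The third term is bounded, so its Euler characteristic is $2$. This proves \eqref{pairings}.

Renumber the nodes so that $c_1(K_j)\in\ZZ H+\varepsilon_jf_j$ with $\varepsilon_j=\pm1$. Put $\delta_j=(0,f_j-\frac25H,0)$. By \eqref{numbers}, $\delta_j$ is orthogonal to $Q=\mathbb R\oplus\mathbb RH\oplus\mathbb R$, and
\[ \delta_j^2=-\tfrac85,\qquad\delta_i\cdot\delta_j=\tfrac25\quad(i\neq j). \]
The vector $b_j=2w_j-v-2\varepsilon_j\delta_j$ lies in $\ZZ\oplus\frac15\ZZ H\oplus\ZZ\subset Q$. From \eqref{pairings} we get $(2w_j-v)^2=-6$ and $(2w_i-v)\cdot(2w_j-v)=-2$ for $i\neq j$. Hence
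\[ b_j\cdot v=0,\qquad b_j^2=\tfrac25,\qquad b_i\cdot b_j=-2-\tfrac85\varepsilon_i\varepsilon_j\quad(i\neq j). \]
The space $Q$ has signature $(2,1)$ and $v^2<0$, so $v^\perp\subset Q$ is positive definite. Thus $|b_i\cdot b_j|\leqslant\frac25$, which forces $\varepsilon_i\varepsilon_j=-1$ for all $i\neq j$. Therefore $a\leqslant2$.

Now let $a\geqslant1$ and write $b_1=(x,\frac y5H,z)$ with $x,y,z\in\ZZ$. Then
\[ y^2-5xz=1,\qquad 2cy=xs+zr,\qquad x\equiv r,\quad z\equiv s\pmod2. \]
By \eqref{rs}, $rs$ is not divisible by $4$. The equations and the conclusion are symmetric under $(r,x)\leftrightarrow(s,z)$, so we may assume that $r$ and $x$ are odd. They are coprime. Indeed, a common prime factor would divide $cy$, whereas $y^2\equiv1$ and $5c^2\equiv-1$ modulo that prime.

Put $u=ry-5cx$. Then
\[ u^2+5x^2=r^2(1+5xz)-5rx(xs+zr)+5x^2rs=r^2, \]
so $(r-u)(r+u)=5x^2$. The two factors are odd. They are also coprime, since a common prime factor would divide both $r$ and $x$. So up to a common sign one is a square and the other is five times a square. Adding them shows that $\pm2r$ is a square modulo $5$. As $5\nmid r$, we get $2r\equiv\pm1$, that is, $r\equiv\pm2\pmod5$.
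\end{proof}

\begin{thm}\label{shape}
If $\D(X_3)=\langle \D(R_{a_1}),\dots,\D(R_{a_k})\rangle$ is an admissible semiorthogonal decomposition, then $k=4$ and $(a_1,\dots,a_4)$ is a permutation of $(2,1,0,0)$.
\end{thm}
\begin{proof}
By Lemma \ref{nodes} and Proposition \ref{mod5} we only have to exclude the permutations of $(1,1,1,0)$. In that case Lemma \ref{perfsod} shows that $K_0(X)$ is generated by the six projectives $P$ of the components $\D(R_1)$ and one more exceptional object $E$. Each $P$ has $(r,s)\equiv\pm(2,3)\pmod5$. Since $v(\O_X)=(1,0,1)$ and $(1,1)$ is not a multiple of $(2,3)$ modulo $5$, the object $E$ has $(r,s)\equiv\pm(1,1)$.

It follows that $v(E)\cdot v(P)\equiv0\pmod5$. One of $\chi(E,P)$ and $\chi(P,E)$ is zero by semiorthogonality, so both are divisible by $5$ by \eqref{sym}. Hence
\[ \chi(E,-)\equiv\chi(-,E)\pmod5\qquad\text{on }K_0(X). \]
On the structure sheaf of a smooth point the two sides are $\operatorname{rank}E$ and $-\operatorname{rank}E$. This contradicts $\operatorname{rank}E\equiv\pm1\pmod5$.
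\end{proof}

\end{document}
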